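\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\src}{\mathrm{src}}

\begin{document}

\title{Weighted multicuts in acyclic and planar digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study \textsc{Weighted Directed Multicut}: given a directed graph with edge weights and $r$ terminal pairs, find a lightest set of at most $k$ edges that separates every pair.
Without weights, the problem is known to be FPT in $k+r$ on acyclic graphs.
We determine how much of this tractability remains when weights are present.

On acyclic graphs, we give a deterministic algorithm that keeps the bound of $k$ edges and approximates the weight within a factor of $1+\varepsilon$, in time $(r/\varepsilon)^{\Oh(k)}2^{\Oh(k^3\log k)}$ times a polynomial.
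It follows from an exact FPT algorithm for the variant in which the edges are colored and each color has its own budget.

Furthermore, we show that the loss in weight cannot be avoided: the exact problem is W[1]-hard parameterized by $k+r$, even on planar acyclic graphs with polynomially bounded weights.
The same construction shows that \textsc{Weighted Directed Multiway Cut} is W[1]-hard on planar graphs, parameterized by $k$ and the number of terminals.
\end{abstract}

\section{Introduction}

Many parameterized algorithms for graph separation problems rest on a pushing argument: a part of the solution is exchanged for a cut that is no larger and lies closer to the terminals.
Important separators~\cite{Marx06} and shadow removal~\cite{MR14} are the two main forms of this argument.
\textsc{Directed Multicut} is W[1]-hard parameterized by the cardinality $k$ of the cut~\cite{MR14}, even for four terminal pairs~\cite{PW18}, but shadow removal yields FPT algorithms for several special cases.
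These include \textsc{Directed Multiway Cut}~\cite{CHM13} (see~\cite{Chu26} for a faster algorithm), the case of three pairs~\cite{Hatzel23}, and the case of acyclic graphs, where the number $r$ of pairs is a second parameter~\cite{KPPW15}.

With edge weights, a pushed cut may be heavier than the original one.
Flow-augmentation~\cite{KKPW25} overcomes this for $st$-cuts, \textsc{Skew Multicut} and \textsc{Directed Feedback Arc Set}, and also for undirected \textsc{Multicut} and \textsc{Multiway Cut}~\cite{KMPSW24}.
On the other hand, Hatzel et al.~\cite{Hatzel23} proved that the following problem is W[1]-hard in $k$ on general directed graphs, already for $r=2$.

\begin{quote}
\textsc{Weighted Directed Multicut}\\
\textbf{Input:} A directed graph $G$, terminal pairs $(s_i,t_i)_{i=1}^r$, positive integer edge weights $\omega$, and integers $k$ and $W$.\\
\textbf{Question:} Is there a set $X\subseteq E(G)$ with $|X|\leq k$ and $\omega(X)\leq W$ such that $G-X$ has no path from $s_i$ to $t_i$ for any $i$?
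\end{quote}

\textsc{Weighted Directed Multiway Cut} is the special case in which the pairs are all ordered pairs of distinct vertices from a terminal set $T$.
It inherits the hardness on general graphs (see~\cite{KMPSW24}).

These results do not say what becomes of the algorithm for acyclic graphs when weights are added, or whether planarity helps.
We answer both questions.
All statements concern edge deletion, and $N$ denotes the size of the input.

\paragraph*{Algorithms for acyclic graphs}
One could round the weights to small integers, replace each edge by parallel copies, and run the algorithm of~\cite{KPPW15}.
This controls the weight, but the returned cut may have about $k/\varepsilon$ edges.
To control the cardinality as well, we keep a separate budget for each rounded weight.
This is the multi-budgeted setting, introduced by Kratsch et al.~\cite{KLMPW20} for $st$-cuts, skew multicuts and feedback arc sets.

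\begin{quote}
\textsc{Multi-budgeted Multicut}\\
\textbf{Input:} A directed graph $G$, terminal pairs $(s_i,t_i)_{i=1}^r$, pairwise disjoint sets $E_1,\ldots,E_\ell\subseteq E(G)$, and nonnegative integers $k_1,\ldots,k_\ell$.\\
\textbf{Question:} Is there a set $X\subseteq E_1\cup\ldots\cup E_\ell$ that separates every pair and has $|X\cap E_c|\leq k_c$ for every $c$?
\end{quote}

\begin{theorem}\label{thm:budget}
On acyclic graphs, \textsc{Multi-budgeted Multicut} can be solved deterministically in time $r^{2k}\,2^{\Oh(k^3\log k)}N^{\Oh(1)}$, where $k=\sum_{c=1}^{\ell}k_c$.
The algorithm returns a solution if one exists.
\end{theorem}

As in~\cite{KPPW15}, we classify the vertices by the set of sources that reach them, and we reduce the number of out-neighbors of each source to a function of $k$.
We do not use shadow removal.
Instead, we look at the solution edges that are reached by the fewest sources.
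We show that some of them can be pushed as if there were only one source.
This yields a set of bounded size that meets a solution, and we branch on it.
Rounding then gives the following.

\begin{theorem}\label{thm:approx}
Given an acyclic graph with edge weights, $r$ terminal pairs, an integer $k$, and $\varepsilon\in(0,\frac12]$, one can in time $(r/\varepsilon)^{\Oh(k)}2^{\Oh(k^3\log k)}N^{\Oh(1)}$ either conclude that no multicut has at most $k$ edges, or find a multicut with at most $k$ edges whose weight is within a factor of $1+\varepsilon$ of the lightest such multicut.
If the weights take only $d$ distinct values, a lightest such multicut can be found in time $(d+1)^kr^{2k}2^{\Oh(k^3\log k)}N^{\Oh(1)}$.
\end{theorem}

\paragraph*{Hardness for planar graphs}
The dependence on $r$ in these bounds cannot be made polynomial unless $\mathrm{FPT}=\mathrm{W}[1]$, since the unweighted problem on acyclic graphs is W[1]-hard in $k$ alone~\cite{KPPW15}.
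Our second contribution shows the same for the dependence on $1/\varepsilon$ and on $d$.

\begin{theorem}\label{thm:hard}
The following problems are W[1]-hard, even with weights bounded by a polynomial in the size of the graph.
\begin{enumerate}
\item[(a)] \textsc{Weighted Directed Multicut} on planar acyclic graphs, parameterized by $k+r$.
\item[(b)] \textsc{Weighted Directed Multicut} with $r=2$ on acyclic graphs that become planar when the four terminals are deleted, parameterized by $k$.
\item[(c)] \textsc{Weighted Directed Multiway Cut} on planar graphs, parameterized by $k+|T|$.
\end{enumerate}
\end{theorem}

The reduction borrows two ideas.
An acyclic grid in which one deletion cuts both a row and a column was used by Pilipczuk and Wahlstr\"om~\cite{PW18}.
Weights were used to synchronize the cut positions on different paths by Hatzel et al.~\cite{Hatzel23}.
Part~(b) is close to the theorem of Hatzel et al.; the new feature of our construction is planarity.

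Theorems~\ref{thm:budget} and~\ref{thm:approx} are proved in Section~\ref{sec:alg}, and Theorem~\ref{thm:hard} in Section~\ref{sec:hard}.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$.
All graphs and paths are directed, and every vertex reaches itself.
A set of edges is a \emph{multicut} if it meets every path from $s_i$ to $t_i$, for every $i\in[r]$.
The edges of $E_c$ have \emph{color} $c$.
A set of edges is \emph{budget-respecting} if all its edges are colored and, for every $c$, at most $k_c$ of them have color $c$.
A \emph{solution} is a budget-respecting multicut.
We always discard the colors of budget zero, which leaves their edges uncolored.

Let $A$ be a set of vertices and let $z\notin A$.
An \emph{$(A,z)$-cut} is a set of edges that meets every path from $A$ to $z$.
If $C$ is an inclusion-wise minimal $(A,z)$-cut and $e\in C$, then some path from $A$ to $z$ meets $C$ only in $e$.
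In particular, the head of $e$ reaches $z$ in $G-C$.
An $(A,z)$-cut $C'$ \emph{dominates} an $(A,z)$-cut $C$ if
\begin{enumerate}
\item every vertex that reaches $z$ in $G-C$ also reaches $z$ in $G-C'$, and
\item $|C'\cap E_c|\leq|C\cap E_c|$ for every color $c$.
\end{enumerate}

Our algorithm uses two known results.
Kratsch et al.\ enumerate the multi-budgeted important cuts by a flow-guided branching, and observe that every minimal budget-respecting cut is dominated by an important one.
Applied to the reversed graph, this reads as follows.

\begin{theorem}[{\cite[Section 4]{KLMPW20}}]\label{thm:imp}
Given a graph $G$ with colors and budgets of sum $k$, a set $A\subseteq V(G)$, and a vertex $z\notin A$, one can in time $2^{\Oh(k^2\log k)}N$ list $2^{\Oh(k^2\log k)}$ budget-respecting $(A,z)$-cuts such that every minimal budget-respecting $(A,z)$-cut is dominated by a listed one.
\end{theorem}

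\begin{theorem}[Baswana, Choudhary and Roditty~\cite{BCR18}]\label{thm:bcr}
Given a graph $G$, a vertex $s$, and an integer $k$, one can in time $2^kN^{\Oh(1)}$ find a spanning subgraph $H$ of maximum in-degree at most $2^k$ such that, for every set $Y$ of at most $k$ edges, $s$ reaches the same vertices in $H-Y$ as in $G-Y$.
\end{theorem}

We use the second result in the following form.

\begin{lemma}\label{lem:sparse}
Given a graph $G$, a set $U\subseteq V(G)$, a vertex $t$, and an integer $k$, one can in time $2^kN^{\Oh(1)}$ find $U'\subseteq U$ with $|U'|\leq2^k$ and the following property.
For every set $Y$ of at most $k$ edges, if a vertex of $U$ reaches $t$ in $G-Y$, then a vertex of $U'$ reaches $t$ in $G-Y$.
\end{lemma}
\begin{proof}
Subdivide parallel edges, if there are any.
Add a new vertex $u^*$ with an edge to every vertex of $U$, reverse all edges, and apply Theorem~\ref{thm:bcr} with source $t$.
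Let $U'$ be the set of in-neighbors of $u^*$ in the resulting graph $H$.
If a vertex of $U$ reaches $t$ in $G-Y$, then $H$ has a path from $t$ to $u^*$ that avoids the reversed edges of $Y$.
The penultimate vertex of this path is in $U'$.
\end{proof}

\section{Multi-budgeted multicut in acyclic graphs}\label{sec:alg}

Theorem~\ref{thm:budget} will follow from the next lemma by a bounded search tree.

\begin{lemma}\label{lem:main}
Consider a \textsc{Multi-budgeted Multicut} instance in which $G$ is acyclic and the empty set is not a multicut.
In time $2^{\Oh(k^2\log k)}N^{\Oh(1)}$ one can compute a set $K$ of $r^2\,2^{\Oh(k^2\log k)}$ colored edges such that, if a solution exists, then some solution meets $K$.
\end{lemma}

\begin{proof}
For a vertex $v$, let $\src(v)$ be the set of those $i\in[r]$ for which $s_i$ reaches $v$ in $G$.
If $u$ reaches $v$, then $\src(u)\subseteq\src(v)$.
For $\rho\in[r]$, define
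\[
L=\{v : |\src(v)|<\rho\},\qquad M=\{v : |\src(v)|=\rho\},
\]
and let $F$ be the set of edges with tail in $M$.
The monotonicity of $\src$ has two consequences.
\begin{enumerate}
\item[(M1)] A vertex that reaches $L$ lies in $L$, and a vertex that reaches $M$ lies in $L\cup M$.
\item[(M2)] A path with both ends in $M$ lies entirely in $M$, and $\src$ is constant along it.
\end{enumerate}
Let $R$ be the set of vertices of $M$ with no in-neighbor in $M$.
For $i\in[r]$, let $U_i$ be the set of vertices $v\notin L$ such that $v=s_i$ or $v$ has an in-neighbor $u\in L$ with $i\in\src(u)$.
Thus, on any path starting in $s_i$, the first vertex outside $L$ belongs to $U_i$.
The set $K$ is computed as in Figure~\ref{fig:alg}.

\begin{figure}[htbp]
\centering
\fbox{\begin{minipage}{0.9\linewidth}\small
\textbf{Candidates}$(G,(s_i,t_i)_{i=1}^r,(E_c,k_c)_{c=1}^\ell)$\\[1mm]
1. $K:=\emptyset$;\\
2. \textbf{for each} $\rho\in[r]$ \textbf{do}\\
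2.1\quad compute $L$, $M$, $F$, $R$, and $U_1,\ldots,U_r$;\\
2.2\quad for every $i\in[r]$, apply Lemma~\ref{lem:sparse} to $(G,U_i,t_i,k)$, obtaining $U_i'$;\\
2.3\quad $B:=M\cap(U_1'\cup\ldots\cup U_r')$; list $B$ in topological order as $b_1,\ldots,b_h$;\\
2.4\quad let $\mathcal{P}$ consist of the pairs $(A,z)$ with $z\notin A$ that have one of the forms\\
\hspace*{14mm}$(R\cup\{b_1,\ldots,b_{j-1}\},\ b_j)$ for $j\in[h]$, \quad $(\{b\in B: i\in\src(b)\},\ t_i)$ for $i\in[r]$;\\
2.5\quad \textbf{for each} $(A,z)\in\mathcal{P}$ \textbf{do}\\
\hspace*{14mm}apply Theorem~\ref{thm:imp} to $(A,z)$ with the \emph{split colors} $E_c\cap F$ and $E_c\setminus F$, each of budget $k_c$;\\
\hspace*{14mm}add to $K$ all edges of the listed cuts;\\
3. \textbf{return} $K$.
\end{minipage}}
\caption{Computing a set of edges that meets some solution.}\label{fig:alg}
\end{figure}

For each $\rho$ we have $|\mathcal{P}|\leq r2^k+r$, and the budgets of the split colors sum to $2k$.
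This gives the bounds on $|K|$ and on the running time.

For correctness, let $X$ be an inclusion-wise minimal solution.
It is nonempty, and each of its edges lies on a path from some $s_i$ to $t_i$.
Consider the iteration in which $\rho$ is the minimum of $|\src(u)|$ over the tails $u$ of edges of $X$.
Then $X\cap F\neq\emptyset$, and no edge of $X$ has its tail in $L$.
By (M1), every vertex of $U_i$ is reachable from $s_i$ in $G-X$.
Hence
\begin{equation}\label{eq:hit}
\text{every path from $U_i$ to $t_i$ meets $X$.}
\end{equation}

The first claim says that, when we give up edges of $X\cap F$, only paths starting in $B$ need attention.

\begin{claim}\label{cl:witness}
Let $Y$ be a set of at most $k$ edges with $X\setminus F\subseteq Y$, and suppose that $s_i$ reaches $t_i$ in $G-Y$.
Then $G-Y$ has a path that starts in a vertex $b\in B$ with $i\in\src(b)$, ends in $t_i$, and uses an edge of $X\setminus Y$.
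\end{claim}
\begin{proof}
We have $t_i\notin L$, since otherwise a path from $s_i$ to $t_i$ would lie in $L$ by (M1) and so avoid $X$.
Therefore a vertex of $U_i$ reaches $t_i$ in $G-Y$.
By Lemma~\ref{lem:sparse}, $G-Y$ has a path from some $b\in U_i'$ to $t_i$.
By~\eqref{eq:hit}, this path uses an edge of $X\setminus Y\subseteq F$, so $b$ reaches $M$.
As $b\notin L$, (M1) gives $b\in M$, and thus $b\in B$.
Finally, $i\in\src(b)$ because $b\in U_i$.
\end{proof}

Next we find the part of $X$ that will be pushed.

\begin{claim}\label{cl:pair}
There are a pair $(A,z)\in\mathcal{P}$ and a minimal $(A,z)$-cut $C\subseteq X$ such that
\begin{enumerate}
\item[(i)] $C\cap F\neq\emptyset$, and
\item[(ii)] every vertex of $B$ that reaches, in $G$, the tail of an edge of $C\cap F$ belongs to $A$.
\end{enumerate}
\end{claim}
\begin{proof}
Call $v\in M$ \emph{full} if $s_i$ reaches $v$ in $G-X$ for every $i\in\src(v)$.
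By (M1), every edge on a path ending in $R$ has its tail in $L$, so all vertices of $R$ are full.
By (M2), a vertex of $M$ that is reachable in $G-X$ from a full vertex is full as well.

Suppose first that some vertex of $B$ is not full, and let $b_j$ be the first one.
Put $A=R\cup\{b_1,\ldots,b_{j-1}\}$ and $z=b_j$.
All vertices of $A$ are full.
Hence $z\notin A$, the pair $(A,z)$ is in $\mathcal{P}$, and $X$ is an $(A,z)$-cut.
Let $C\subseteq X$ be a minimal one.
Since $G$ is acyclic, walking backwards from $z$ inside $M$ ends in a vertex of $R$, so $C\neq\emptyset$.
Every edge of $C$ lies on a path from $A$ to $z$, so $C\subseteq F$ by (M2).
This gives~(i).
A vertex of $B$ that reaches the tail of an edge of $C$ reaches $b_j$ by a path with at least one edge.
It therefore precedes $b_j$ in the topological order, which gives~(ii).

Suppose now that all vertices of $B$ are full, and pick $e\in X\cap F$.
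By the minimality of $X$, some $s_i$ reaches $t_i$ in $G-(X\setminus\{e\})$.
Put $A=\{b\in B:i\in\src(b)\}$ and $z=t_i$.
Every vertex of $A$ is reachable from $s_i$ in $G-X$.
Hence $z\notin A$, the pair $(A,z)$ is in $\mathcal{P}$, and $X$ is an $(A,z)$-cut.
Let $C\subseteq X$ be a minimal one.
Claim~\ref{cl:witness}, applied to $Y=X\setminus\{e\}$, shows that $X\setminus\{e\}$ is not an $(A,z)$-cut.
Thus $e\in C$, which gives~(i).
For~(ii), let $b\in B$ reach the tail $u$ of an edge of $C\cap F$.
By the minimality of $C$, the vertex $u$ is reachable from $A$, so $i\in\src(u)$.
By (M2) we have $\src(b)=\src(u)$, and so $b\in A$.
\end{proof}

Fix $(A,z)$ and $C$ as in Claim~\ref{cl:pair}.
The cut $C$ respects the budgets of the split colors.
Hence line~2.5 lists a cut $C'$ that dominates $C$ with respect to these colors.
We exchange only the edges that lie in $F$:
\[
D=C\cap F,\qquad D'=C'\cap F,\qquad X'=(X\setminus D)\cup D'.
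\]

\begin{claim}\label{cl:push}
Every path that starts in $A$ and uses an edge of $D$ also uses an edge of $D'$.
\end{claim}
\begin{proof}
We may assume that the last edge $e$ of the path $Q$ belongs to $D$.
The head of $e$ reaches $z$ in $G-C$, and by domination also in $G-C'$.
Since $C'$ is an $(A,z)$-cut, $Q$ contains an edge of $C'$.
Both the first vertex of $Q$ and the tail of $e$ are in $M$.
By (M2), all edges of $Q$ are in $F$, so $Q$ meets $C'\cap F=D'$.
\end{proof}

The set $D$ is nonempty, and each of its edges lies on a path starting in $A$.
By Claim~\ref{cl:push} we get $D'\neq\emptyset$, and so $X'$ meets $K$.
Domination in the colors $E_c\cap F$ gives $|D'\cap E_c|\leq|D\cap E_c|$ for every $c$.
Thus $X'$ is budget-respecting, and in particular $|X'|\leq k$.

It remains to show that $X'$ is a multicut.
Suppose that $s_i$ reaches $t_i$ in $G-X'$.
Claim~\ref{cl:witness}, applied to $Y=X'$, gives a path in $G-X'$ that starts in some $b\in B$ and uses an edge of $X\setminus X'\subseteq D$.
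By Claim~\ref{cl:pair}(ii) we have $b\in A$.
By Claim~\ref{cl:push}, the path uses an edge of $D'\subseteq X'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
If the empty set is a multicut, we return it.
Otherwise, if $k=0$, we answer NO.
In the remaining case we compute the set $K$ of Lemma~\ref{lem:main}.
For each $e\in K$, we recurse on $G-e$ with the budget of the color of $e$ decreased by one.
A solution of a recursive call, together with $e$, is a solution of the current instance.
Conversely, if the current instance has a solution, then by Lemma~\ref{lem:main} so does one of the recursive calls.
The search tree has depth at most $k$ and degree $r^2\,2^{\Oh(k^2\log k)}$, which gives the running time.
\end{proof}

\subsection{Applications}

We pass from budgets to weights by standard rounding.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We may assume that the empty set is not a multicut.
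Let $\ell=\lceil k/\varepsilon\rceil$.
For every edge weight $\beta$ that occurs in the graph, put $\delta=\varepsilon\beta/k$.
Give each edge $e$ with $\omega(e)\leq\beta$ the color $\lceil\omega(e)/\delta\rceil\in[\ell]$, and leave the other edges uncolored.
Run the algorithm of Theorem~\ref{thm:budget} for every budget vector $(k_1,\ldots,k_\ell)$ of sum at most $k$.
There are $\binom{k+\ell}{k}=(1/\varepsilon)^{\Oh(k)}$ such vectors.
Every set found is a multicut with at most $k$ edges, and we return the lightest one.

Let $X$ be a lightest multicut with at most $k$ edges.
Consider the run in which $\beta$ is the largest weight in $X$ and $k_c=|X\cap E_c|$ for every $c$.
This run finds a multicut $X'$, and
\[
\omega(X')\leq\sum_{c=1}^{\ell}c\,\delta\,k_c\leq\omega(X)+k\delta=\omega(X)+\varepsilon\beta\leq(1+\varepsilon)\,\omega(X).
\]
For the second statement, use one color for each of the $d$ weights, and try the at most $(d+1)^k$ budget vectors of sum at most $k$.
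\end{proof}

The scheme extends to graphs that are close to acyclic.

\begin{corollary}\label{cor:fvs}
On graphs with a feedback vertex set of size $\varphi$, the approximation guarantee of Theorem~\ref{thm:approx} can be achieved in time $f(k,r,\varphi)\,(1/\varepsilon)^{\Oh(k)}N^{\Oh(1)}$ for a computable function $f$.
\end{corollary}
\begin{proof}
Compute a feedback vertex set of size at most $\varphi$ by the algorithm of~\cite{CLLOR08}, and let $Z$ consist of this set and all terminals.
Split each $u\in Z$ into a vertex $u^+$ that keeps the outgoing edges and a vertex $u^-$ that keeps the incoming ones.
The resulting graph is acyclic.
For every reflexive and transitive relation $\preceq$ on $Z$ with $s_i\not\preceq t_i$ for all $i$, form the instance with the pairs $(u^+,v^-)$ for $u\not\preceq v$.

A multicut $X$ of $G$ is a multicut of the instance in which $\preceq$ is reachability in $G-X$.
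Conversely, let $X$ be a multicut of the instance for some $\preceq$.
If $u\in Z$ reaches $v\in Z$ in $G-X$, then breaking the path at its vertices in $Z$ shows that $u\preceq v$.
So $X$ is a multicut of $G$.
We apply Theorem~\ref{thm:approx} to all these instances and return the lightest result.
\end{proof}

\section{W[1]-hardness of the weighted problems}\label{sec:hard}

We reduce from \textsc{Grid Tiling with $\leq$}.
The input consists of integers $\kappa,n$ and a set $S_{a,b}\subseteq[n]\times[n]$ for every \emph{cell} $(a,b)\in[\kappa]\times[\kappa]$.
A \emph{tiling} is a choice of $(p_{a,b},q_{a,b})\in S_{a,b}$ for all cells such that
\[
p_{a,b}\leq p_{a+1,b}\quad(a<\kappa)\qquad\text{and}\qquad q_{a,b}\leq q_{a,b+1}\quad(b<\kappa).
\]
Deciding whether a tiling exists is W[1]-hard parameterized by $\kappa$~\cite{MS14} (see also~\cite[Chapter 14]{book}).
By doubling $n$ and all coordinates, we may assume that the sets $S_{a,b}$ contain only pairs of even numbers.

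\paragraph*{Construction}
Put $k=5\kappa^2$ and $W=(4n+5)\kappa^2$.
Every edge whose weight is not specified below is \emph{heavy}, that is, has weight $W+1$.
The graph $G$ has the following gadget for each cell $(a,b)$; we omit the cell from the notation.
\begin{itemize}
\item For $p,q\in[n]$ there is a \emph{grid edge} $g_{p,q}$, and these edges are pairwise vertex-disjoint.
The edge $g_{p,q}$ has weight $1$ if $(p,q)\in S_{a,b}$.
The head of $g_{p,q}$ has an edge to the tail of $g_{p,q-1}$ if $q>1$, and an edge to the tail of $g_{p-1,q}$ if $p>1$.
\item For each \emph{type} $\tau\in\{1,2\}$ there are two paths, called \emph{rails}: the \emph{sender} $u^\tau_0,u^\tau_1,\ldots,u^\tau_{n+1}$ and the \emph{receiver} $v^\tau_0,v^\tau_1,\ldots,v^\tau_{n+1}$.
For $x\in[n]$, the edge $(u^\tau_x,u^\tau_{x+1})$ has weight $2(n+1-x)$, and the edge $(v^\tau_x,v^\tau_{x+1})$ has weight $2x$.
We say that these two edges have \emph{index} $x$.
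\item For $p\in[n]$ there are edges from $u^1_p$ to the tail of $g_{p,n}$, and from the head of $g_{p,1}$ to $v^1_{p+1}$.
The path from $u^1_p$ through $g_{p,n},\ldots,g_{p,1}$ to $v^1_{p+1}$ is \emph{line $p$ of type $1$}.
\item For $q\in[n]$ there are edges from $u^2_q$ to the tail of $g_{n,q}$, and from the head of $g_{1,q}$ to $v^2_{q+1}$.
The path from $u^2_q$ through $g_{n,q},\ldots,g_{1,q}$ to $v^2_{q+1}$ is \emph{line $q$ of type $2$}.
\end{itemize}
The gadgets are joined by \emph{links}.
For every $x\in[n]$, we add an edge from $u^1_x$ in cell $(a,b)$ to $v^1_x$ in cell $(a+1,b)$, and an edge from $u^2_x$ in cell $(a,b)$ to $v^2_x$ in cell $(a,b+1)$, whenever these cells exist.

Let $G^\circ$ be obtained from $G$ by identifying, in every cell, $u^1_0$ with $v^2_{n+1}$ and $u^2_0$ with $v^1_{n+1}$.

\begin{lemma}\label{lem:planar}
The graph $G$ is acyclic, and both $G$ and $G^\circ$ are planar.
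\end{lemma}
\begin{proof}
For a topological order of $G$, list first all senders, then the ends of the grid edges by decreasing $p+q$, and finally all receivers.

Draw $g_{p,q}$ as a short segment at the point $(-q,p)$, pointing down and to the right.
Its tail is entered from the left and from above, and its head is left to the right and downwards.
Thus the lines of type $1$ run from left to right, the lines of type $2$ run from top to bottom, and no two edges cross.
Draw the sender and the receiver of type $1$ upwards, along the left and the right side of the grid, respectively.
Draw the sender and the receiver of type $2$ from right to left, along the top and the bottom side, respectively.
The lines meet each rail in increasing order, so the gadget is plane.

Place cell $(a+1,b)$ to the left of cell $(a,b)$, and cell $(a,b+1)$ above it.
Each family of links then joins two facing rails in an order-preserving way, so $G$ is planar.
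In each gadget, $u^1_0$ and $v^2_{n+1}$ lie next to each other in the bottom left corner, and $u^2_0$ and $v^1_{n+1}$ lie next to each other in the top right corner.
They can therefore be identified without creating a crossing.
\end{proof}

A \emph{test path} is a whole rail, or a path that follows a sender from its first vertex, takes one line or one link, and then follows a receiver to its last vertex.
Every test path leads from the first vertex of a rail to the last vertex of a rail of the same type.

\begin{lemma}\label{lem:sound}
If a set $X$ of weight at most $W$ meets every test path, then a tiling exists.
\end{lemma}
\begin{proof}
The set $X$ contains no heavy edge, and it meets every rail.
Fix a cell.
Let $x^\tau$ be the smallest index of an edge of $X$ on the sender of type $\tau$.
Let $y^\tau$ be the largest index of an edge of $X$ on the receiver of type $\tau$.

If $y^\tau\leq p\leq x^\tau$, then the test path through line $p$ of type $\tau$ avoids $X$ on both rails.
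So $X$ contains a grid edge of this line.
All grid edges of an odd-numbered line are heavy, and hence this cannot hold for two consecutive values of $p$.
Therefore $x^\tau\leq y^\tau$, and in the case of equality $X$ contains a grid edge of line $x^\tau$ of type $\tau$.

Let $m$ be the number of grid edges of the cell that belong to $X$.
The weight of $X$ within the gadget is at least
\[
4(n+1)+2(y^1-x^1)+2(y^2-x^2)+m.
\]
If one of the two differences is positive, this is at least $4n+6$.
Otherwise $m\geq1$, and it is at least $4n+5$.
Since $\omega(X)\leq(4n+5)\kappa^2$, every cell has $x^1=y^1$, $x^2=y^2$ and $m=1$.
The only grid edge of $X$ in the cell lies on line $x^1$ of type $1$ and on line $x^2$ of type $2$.
It is thus $g_{x^1,x^2}$, and since it is not heavy, $(x^1,x^2)\in S_{a,b}$.
We choose this pair as $(p_{a,b},q_{a,b})$.

For $a<\kappa$, consider the test path through the link that leaves $u^1_p$ in cell $(a,b)$, where $p=p_{a,b}$.
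It avoids $X$ on the sender.
So $X$ has an edge of index at least $p$ on the receiver of type $1$ in cell $(a+1,b)$, which gives $p_{a,b}\leq p_{a+1,b}$.
The links of type $2$ give $q_{a,b}\leq q_{a,b+1}$ in the same way.
\end{proof}

\begin{lemma}\label{lem:complete}
If a tiling exists, then there is a set $X$ of $k$ edges and weight $W$ with the following property.
Every path in $G-X$ from the first vertex of a rail to the last vertex of a rail leads from $u^1_0$ to $v^2_{n+1}$ of the same cell, or from $u^2_0$ to $v^1_{n+1}$ of the same cell.
\end{lemma}
\begin{proof}
In a cell with chosen pair $(p,q)$, put into $X$ the edge $g_{p,q}$, the two edges of index $p$ on the rails of type $1$, and the two edges of index $q$ on the rails of type $2$.
These five edges weigh $4n+5$ in total.

No edge leaves a receiver, and $X$ meets every receiver.
Hence the first vertex of a receiver reaches no last vertex of a rail.

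Consider a path in $G-X$ that starts in $u^1_0$ of a cell $(a,b)$ with chosen pair $(p,q)$, and ends in the last vertex of a rail.
It must leave the sender at some $u^1_x$ with $x\leq p$.
If it leaves by a link, then it enters the receiver of cell $(a+1,b)$ at $v^1_x$.
Since $x\leq p\leq p_{a+1,b}$, it cannot reach the end of this receiver.
So the path enters the grid, where the first coordinate never increases.
Suppose that it leaves the grid to $v^1_{x'+1}$, so that $x'\leq x\leq p$.
If $x'<p$, it is stopped by the edge of index $p$ on the receiver.
If $x'=p$, it has traversed all of line $p$ of type $1$, including $g_{p,q}\in X$.
Both cases are impossible, so the path leaves the grid to the receiver of type $2$ and ends in $v^2_{n+1}$.
The argument for $u^2_0$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
All three instances use the bounds $k$ and $W$ above and are constructed in polynomial time.
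The claimed structure of the graphs follows from Lemma~\ref{lem:planar}.

For~(a), take the graph $G$, and let the terminal pairs be the pairs of ends of the test paths.
There are at most $8\kappa^2$ of them.

For~(b), add to $G$ four vertices $s_1,t_1,s_2,t_2$.
For $\tau\in\{1,2\}$, add heavy edges from $s_\tau$ to the first vertex of every rail of type $\tau$, and from the last vertex of every such rail to $t_\tau$.

For~(c), take the graph $G^\circ$, and let $T$ consist of the first and last vertices of all rails, so that $|T|=6\kappa^2$.
We only identified ends of rails of different types, so every test path still joins two distinct terminals.

In each case, a multicut of weight at most $W$ uses no heavy edge and meets all test paths.
By Lemma~\ref{lem:sound}, it yields a tiling.

Conversely, suppose that a tiling exists, and let $X$ be the set from Lemma~\ref{lem:complete}.
In $G-X$, no path leads from the first vertex of a rail to the last vertex of a rail of the same type.
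So $X$ is a solution in~(a) and~(b).
For~(c), suppose that $G^\circ-X$ has a path between distinct terminals, and take a shortest one, which has no terminal in its interior.
In $G$, first vertices of rails have no incoming edges, and last vertices have no outgoing edges.
Hence this path comes from a path in $G-X$ from the first vertex of a rail to the last vertex of a rail.
By Lemma~\ref{lem:complete}, its two ends are identified in $G^\circ$, a contradiction.
\end{proof}

The weights are integers and $W$ is polynomially bounded.
Hence a $(1+\varepsilon)$-approximation with $\varepsilon=1/(2W)$ decides these instances exactly.
Unless $\mathrm{FPT}=\mathrm{W}[1]$, the running times in Theorem~\ref{thm:approx} therefore cannot be improved to $f(k,r)\,(N/\varepsilon)^{\Oh(1)}$ and $f(k,r)\,(dN)^{\Oh(1)}$, respectively, even on planar acyclic graphs.

\section{Conclusion}

We close with two questions.
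First, the factor $2^{\Oh(k^3\log k)}$ in Theorem~\ref{thm:budget} arises because we enumerate the important cuts afresh for each edge of the solution.
We do not know whether this work can be shared between the levels of the search tree, or whether \textsc{Multi-budgeted Multicut} on acyclic graphs can be solved in time $(rk)^{\Oh(k)}N^{\Oh(1)}$.

Second, Lemma~\ref{lem:main} depends on acyclicity only through the first case of Claim~\ref{cl:pair}.
On general graphs the problem is W[1]-hard for four pairs even without weights~\cite{PW18}, whereas the unweighted problem for three pairs is FPT~\cite{Hatzel23}.
Does \textsc{Weighted Directed Multicut} with three pairs admit an approximation scheme like that of Theorem~\ref{thm:approx}?

\begin{thebibliography}{99}

\bibitem{BCR18}
S.~Baswana, K.~Choudhary, and L.~Roditty.
Fault-tolerant subgraph for single-source reachability: general and optimal.
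\emph{SIAM J. Comput.}, 47(1), 2018.

\bibitem{CLLOR08}
J.~Chen, Y.~Liu, S.~Lu, B.~O'Sullivan, and I.~Razgon.
A fixed-parameter algorithm for the directed feedback vertex set problem.
\emph{J. ACM}, 55(5), 2008.

\bibitem{CHM13}
R.~Chitnis, M.~Hajiaghayi, and D.~Marx.
Fixed-parameter tractability of directed multiway cut parameterized by the size of the cutset.
\emph{SIAM J. Comput.}, 42(4), 2013.

\bibitem{Chu26}
H.~Chu, Y.~Liu, D.~Lokshtanov, J.~Peng, K.~Tian, and M.~Xiao.
Faster parameterized vertex multicut.
arXiv:2602.13981, 2026.

\bibitem{book}
M.~Cygan, F.~V.~Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{Hatzel23}
M.~Hatzel, L.~Jaffke, P.~T.~Lima, T.~Masa\v{r}\'ik, M.~Pilipczuk, R.~Sharma, and M.~Sorge.
Fixed-parameter tractability of Directed Multicut with three terminal pairs parameterized by the size of the cutset: twin-width meets flow-augmentation.
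In \emph{SODA}, 2023. arXiv:2207.07425.

\bibitem{KKPW25}
E.~J.~Kim, S.~Kratsch, M.~Pilipczuk, and M.~Wahlstr\"om.
Flow-augmentation I: Directed graphs.
\emph{J. ACM}, 72(1), 2025.

\bibitem{KMPSW24}
E.~J.~Kim, T.~Masa\v{r}\'ik, M.~Pilipczuk, R.~Sharma, and M.~Wahlstr\"om.
On weighted graph separation problems and flow augmentation.
\emph{SIAM J. Discrete Math.}, 38(1), 2024.

\bibitem{KLMPW20}
S.~Kratsch, S.~Li, D.~Marx, M.~Pilipczuk, and M.~Wahlstr\"om.
Multi-budgeted directed cuts.
\emph{Algorithmica}, 82, 2020. arXiv:1810.06848.

\bibitem{KPPW15}
S.~Kratsch, M.~Pilipczuk, M.~Pilipczuk, and M.~Wahlstr\"om.
Fixed-parameter tractability of multicut in directed acyclic graphs.
\emph{SIAM J. Discrete Math.}, 29(1), 2015.

\bibitem{Marx06}
D.~Marx.
Parameterized graph separation problems.
\emph{Theor. Comput. Sci.}, 351(3), 2006.

\bibitem{MR14}
D.~Marx and I.~Razgon.
Fixed-parameter tractability of multicut parameterized by the size of the cutset.
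\emph{SIAM J. Comput.}, 43(2), 2014.

\bibitem{MS14}
D.~Marx and A.~Sidiropoulos.
The limited blessing of low dimensionality: when $1-1/d$ is the best possible exponent for $d$-dimensional geometric problems.
In \emph{SoCG}, 2014.

\bibitem{PW18}
M.~Pilipczuk and M.~Wahlstr\"om.
Directed multicut is W[1]-hard, even for four terminal pairs.
\emph{ACM Trans. Comput. Theory}, 10(3), 2018.

\end{thebibliography}

\end{document}
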